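\documentclass{elsart}
\usepackage{amssymb,amsmath}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\begin{frontmatter}

\title{Full replica symmetry breaking throughout the glass phase of generalized mean--field spin glasses with reflection symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sherrington--Kirkpatrick model with a reflection symmetric diagonal operator in place of the Ising spin is treated rigorously. The ratio of the single-site magnetization to the field is assumed to be nonincreasing, as it is for every spin $S$. It is proved that at every $T<T_c$ the Parisi measure has a smooth positive density on an interval starting at zero. If the magnetization is concave, $T_c$ is shown to be the exact transition point, and the transition is continuous. Near $T_c$ the whole order parameter function is obtained with error bounds, and the earlier value of its plateau is corrected.
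\end{abstract}

\end{frontmatter}

In a nonrandom mean--field model, reflection symmetry removes the odd terms from the Landau expansion. To exclude a first order transition one needs something more. It is enough, for instance, that the magnetization of one site divided by the field decreases as the field grows. We show here that the same condition controls replica symmetry breaking (RSB) in the random model at all temperatures.

The Sherrington--Kirkpatrick (SK) model \cite{sk} with a general diagonal operator $U$ was studied in the replica symmetric approximation in Ref.~\cite{grst}. For reflection symmetric $U$, Schelkacheva, Tareyeva and Chtchelkatchev \cite{stc,stc2} found a solution with full RSB (FRSB) of Parisi's type \cite{par}. They used a replica expansion near $T_c$, truncated at fourth order, and in Ref.~\cite{stc} the self-overlap was frozen at its critical value. Such a calculation does not decide whether the solution is the equilibrium one, and it does not reach lower temperatures. The Parisi formula for general $U$ is a theorem \cite{pan,mp,chen}, but it leaves the form of the optimizer open.

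For Ising spins this form is now known. Auffinger and Chen \cite{ac} obtained general properties of Parisi measures. Zhou \cite{zhou} proved FRSB just below $T_c$. Lopatto \cite{lop1,lop2} proved that the support is an interval at every positive temperature, and H.-B.~Chen \cite{chen0} treated $T=0$. These all-temperature proofs use shape inequalities inherited from $\ln\cosh y$. For example, Ref.~\cite{lop2} bounds the local susceptibility by $C(y)\le C(0)/\cosh^2\lambda y$, where $\lambda^2=-C''(0)/2C(0)$. This is false already for spin one, where $\lambda^2=1/2$ and $C\sim e^{-y}$.

In the present paper we prove FRSB, in the sense that the support of the Parisi measure contains an interval, at every $T<T_c$ for a class of operators that includes all spins $S$. We know of no earlier proof for any $S>1/2$. Two ideas are borrowed from the Ising case. Pei \cite{pei} excluded a gap at the origin through the convexity of the ratio called $\Gamma(s)/s$ below. Zhou and Lopatto excluded other gaps through the higher derivatives of $\Gamma$. Our main new step is Lemma~2, which derives the convexity from the single condition named above. A comparison identity then controls the self-overlap and locates the transition.

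The model is
\begin{equation}
H=-\sum_{i<j}J_{ij}U_iU_j ,\qquad 1\le i,j\le N,
\end{equation}
with independent centered Gaussian $J_{ij}$ of variance $\tilde J^2/N$. We put $\beta=\tilde J/kT$. The normalized trace $\Tr$ is the average over the values of $U$. Their distribution may be any symmetric probability law of bounded support, not concentrated at $0$. Let $D=\max U^2$ and
\[
\Lambda_v(y)=\ln\Tr e^{yU+vU^2/2},\qquad \Lambda=\Lambda_0,\qquad
\langle U^l\rangle_v=\frac{\Tr U^le^{vU^2/2}}{\Tr e^{vU^2/2}} .
\]
Primes denote derivatives in $y$. We shall use two conditions on the magnetization $\Lambda'$:
\begin{align}
&\Lambda'(y)/y\ \text{ is nonincreasing for }y>0,\tag{A}\\
&\Lambda'''(y)\le0\ \text{ for }y>0.\tag{B}
\end{align}
Condition (B) is the single-site Griffiths--Hurst--Sherman inequality \cite{emn}. It implies (A).

To write the free energy, fix $\ell>D$ and put $L=\beta^2\ell$. For a number $p$ and a probability measure $\mu$ on $[0,\ell]$, let $m(s)=\mu([0,s/\beta^2])$. Let $\phi(s,y)$ solve the Parisi equation
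\begin{equation}
\dot\phi+\tfrac12\left[\phi''+m(s)\phi'^2\right]=0,\qquad
\phi(L,y)=\Lambda_{\beta^2p-L}(y),
\label{pde}
\end{equation}
where a dot means $\partial/\partial s$. The solution is even in $y$. Where $m=1$ it equals $\Lambda_{\beta^2p-s}$, so enlarging $\ell$ changes nothing. Define
\begin{equation}
\mathcal P(p,\mu)=\phi(0,0)+\frac{\beta^2}{4}\int q^2\,d\mu(q),\qquad
\psi(p)=\min_\mu\mathcal P(p,\mu).
\end{equation}
We use the Parisi formula in the form of Refs.~\cite{mp,chen}. With $R=N^{-1}\sum_iU_i^2$, it states that
\begin{gather}
\psi(p)=\lim_{N\to\infty}\frac1N\Big\langle\ln\Tr\exp\Big[-\frac H{kT}
+\frac{N\beta^2}{4}(2pR-R^2)\Big]\Big\rangle_J ,\label{psi}\\
-\lim_{N\to\infty}\frac{\langle F\rangle_J}{NkT}=\max_p\Big[\psi(p)-\frac{\beta^2p^2}{4}\Big].
\label{free}
\end{gather}
Call $(p,\mu)$ an \emph{equilibrium pair} if $p$ attains the maximum in (\ref{free}) and $\mu$ minimizes $\mathcal P(p,\cdot)$. Then $p$ is the self-overlap and $\mu$ is the Parisi measure. The order parameter function $q(x)$ is the quantile function of $\mu$. Our statements apply to every equilibrium pair. We write
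\begin{gather*}
\bar q=\int q\,d\mu,\qquad q_{EA}=\max{\rm supp}\,\mu,\\
\mathcal S=\beta^2\,{\rm supp}\,\mu,\qquad s_E=\beta^2q_{EA},\qquad s_p=\beta^2p .
\end{gather*}

We first recall the calculus of Eq.~(\ref{pde}), which is the same as for Ising spins \cite{ac,jt,lop2}. Put $B=\phi'$, $C=\phi''$ and $\mathcal L=\partial_s+\frac12\partial_y^2+mB\partial_y$. Let $X$ solve $dX_s=mB(s,X_s)\,ds+dW_s$ with $X_0=0$, where $W$ is a Brownian motion. Unless stated otherwise, functions under the expectation $\E$ are evaluated at $(s,X_s)$. Differentiating (\ref{pde}) gives
\begin{equation}
\begin{gathered}
\mathcal LB=0,\qquad \mathcal LC=-mC^2,\qquad \mathcal LC'=-3mCC',\\
\mathcal L(C+B^2)=(1-m)C^2 .
\end{gathered}
\label{L}
\end{equation}
At $s=L$, $C$ is a variance and $C+B^2$ is a second moment of $U$. Hence $C>0$ and $C+B^2\le D$ everywhere. Each higher $y$-derivative solves a linear equation with coefficients made of lower ones. All $y$-derivatives of $\phi$ are therefore bounded and Lipschitz in $s$, uniformly in $\mu$ and for bounded $\beta,p$. Subtracting the equations for two solutions shows that they depend continuously on $\beta$, $p$ and $m\in L^1$. For a step function $m$ these are classical computations, since (\ref{pde}) is then solved by the Cole--Hopf transformation. They extend to all $m$ by approximation, as do the It\^o and Feynman--Kac formulas used below.

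By a \emph{moment} we mean the expectation of a polynomial in $B,C,C',\dots$. By It\^o's formula, every moment $M$ is Lipschitz in $s$, and $\dot M=M_0+mM_1$ almost everywhere for some moments $M_0,M_1$. In particular $\Gamma(s)=\E B^2$ satisfies $\Gamma(0)=0$, and
\begin{gather}
\dot\Gamma=\E C^2,\qquad \ddot\Gamma=\E C'^2-2m\,\E C^3,\label{G}\\
\frac{d}{ds}\E C'^2-2m\frac{d}{ds}\E C^3
=\E\left[C''^2-12mCC'^2+6m^2C^4\right]\equiv K(s).\label{K}
\end{gather}

The extremum conditions for an equilibrium pair are
\begin{gather}
\Gamma(s)=s/\beta^2,\qquad \dot\Gamma(s)\le1/\beta^2\qquad(s\in\mathcal S),\label{opt}\\
q_{EA}<p\le D,\qquad \phi(s_p,\cdot)=\Lambda,\qquad C(0,0)=p-\bar q .\label{optp}
\end{gather}
To see (\ref{opt}), note that the first variation of $\mathcal P$ in $m$ is $\frac12\int_0^L(\Gamma-s/\beta^2)\,\delta m\,ds$. Varying $\mu$ towards point masses shows that each point of $\mathcal S$ minimizes $\int_s^L(\Gamma(r)-r/\beta^2)\,dr$. Since $\Gamma\le D$, no minimum lies above $\beta^2D$. The first and second order conditions now give (\ref{opt}). This includes $s=0$, because $\Gamma(0)=0$.

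For (\ref{optp}), observe that $\psi$ is convex by (\ref{psi}), and that the differentiable function $\mathcal P(\cdot,\mu)$ touches it from above at $p$. So $\psi$ is differentiable at $p$, with derivative $\frac12\beta^2\,\E(C+B^2)|_{s=L}$. The maximum condition in (\ref{free}) becomes $p=\E(C+B^2)|_{s=L}$. Integrating the last equation of (\ref{L}) from $s_E$ to $L$ gives $p=q_{EA}+\E C|_{s=s_E}>q_{EA}$. Thus $m=1$ on $[s_p,L]$ and $\phi(s_p,\cdot)=\Lambda$. Integrating it from $0$ gives
\[
p-C(0,0)=\int_0^L(1-m)\dot\Gamma\,ds=\int\Gamma(\beta^2q)\,d\mu(q)=\bar q .
\]

We also have $0\in\mathcal S$. Otherwise $m=0$ below $s_*=\min\mathcal S>0$. The function $C$ is not constant in $y$, since $C>0$ and $B$ is bounded. So $\ddot\Gamma=\E C'^2>0$ on $(0,s_*)$, and $\Gamma(s_*)<s_*\dot\Gamma(s_*)$, contrary to (\ref{opt}).

Up to this point only reflection symmetry was used. We now show that the Parisi equation preserves (A).

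\medskip\noindent\textbf{Lemma 1.} \emph{Assume (A). Let $\phi$ solve the Parisi equation on an interval $[0,s_p]$, $s_p>0$, with $\phi(s_p,\cdot)=\Lambda$ and any nondecreasing $m$ with values in $[0,1]$. Then $0<C\le B/y$ for $y>0$, and $C''(0,0)<0$.}

\medskip\noindent\emph{Proof.} The function $h=(B-yC)/y^3=-(B/y)'/y$ is smooth, bounded and even in $y$, and $h(s,0)=-C''(s,0)/3$. From (\ref{L}),
\[
\dot h+\tfrac12h''+\frac2y\,h'+mBh'+m\Big(\frac{3B}{y}+C\Big)h=0 .
\]
Here $\frac12\partial_y^2+\frac2y\partial_y$ is half the radial Laplacian in $\mathbb R^5$. Consider the diffusion
\begin{equation}
dZ_s=m(s)B(s,|Z_s|)\frac{Z_s}{|Z_s|}\,ds+dW_s
\label{Z}
\end{equation}
in $\mathbb R^5$. Its drift is bounded and Lipschitz, and the potential $m(3B/y+C)$ lies in $[0,4D]$. By (A), $h(s_p,\cdot)\ge0$. The Feynman--Kac formula therefore gives
\[
h(s,|z|)\ge\E\left[h(s_p,|Z_{s_p}|)\mid Z_s=z\right]\ge0 .
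\]
The function $h(s_p,\cdot)$ is not identically zero, since $\Lambda''(0)>0$ and $\Lambda'(y)/y\to0$ as $y\to\infty$. By Girsanov's theorem, $Z_{s_p}$ started from $Z_0=0$ charges every open set. Hence $h(0,0)>0$. \hfill$\square$

\medskip
Consider now the paramagnetic solution $\mu=\delta_0$. Put
\[
w(v)=\langle U^2\rangle_v,\qquad g(v)=3\langle U^2\rangle_v^2-\langle U^4\rangle_v=-\Lambda_v''''(0).
\]
Since $dw/dv=\frac12(\langle U^4\rangle_v-w^2)\ge0$, the equation
\begin{equation}
\beta_c\,w(\beta_c)=1
\label{bc}
\end{equation}
has exactly one positive root $\beta_c=\tilde J/kT_c$. This is the bifurcation point of Ref.~\cite{stc}. Under (A),
\begin{equation}
(p,\delta_0)\ \text{can be an equilibrium pair only if }\beta\le\beta_c .
\label{para}
\end{equation}
Indeed, let $v=\beta^2p$. Equations (\ref{optp}) and (\ref{opt}) give $p=w(v)$ and $vw(v)=\beta^2p^2\le1$, so $v\le\beta_c$. Lemma~1 with $m\equiv1$ shows that $g>0$ on $(0,\infty)$, that is, $dw/dv<w^2$. Hence $d(v/w)/dv>(1-vw)/w\ge0$ on $(0,\beta_c]$. It follows that $\beta^2=v/w(v)\le\beta_c/w(\beta_c)=\beta_c^2$.

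We turn to solutions with broken replica symmetry. If the number of steps is finite, $m$ is constant on some interval $(0,s_*)$. The next inequality rules this out.

\medskip\noindent\textbf{Lemma 2.} \emph{Suppose that for $0<s<s_*$ the function $m$ is a positive constant, and $0<C\le B/y$ for $y>0$. Then $\Gamma(s)/s$ is strictly convex on $(0,s_*)$, and}
\begin{equation}
\Gamma(s_*)/s_*<\max\{\dot\Gamma(0),\dot\Gamma(s_*)\}.
\label{gap}
\end{equation}

\noindent\emph{Proof.} Put
\[
b=mB,\qquad c=mC,\qquad a=b/y,\qquad e=a-c .
\]
The functions $a,c,e$ are smooth, even and nonnegative, and $e=O(y^2)$ near $0$. They satisfy $a'=-e/y$ and $c'=-e'-e/y$. By (\ref{G}),
\begin{equation}
m^2s\,\frac{d^2}{ds^2}\frac{\Gamma}{s}
=\E\left[c'^2-2c^3\right]-\frac2s\,\E\Big[c^2-\frac{b^2}{s}\Big].
\label{second}
\end{equation}
Since $m$ is constant, (\ref{pde}) and Girsanov's theorem show that the density of $X_s$ is proportional to $\exp[m\phi(s,y)-y^2/2s]$. Integration by parts gives
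\begin{equation}
\E[yf]/s=\E[f'+bf]
\label{ibp}
\end{equation}
whenever $f$ and $f'$ are bounded. We apply this three times.

The choice $f=b^2/y$ gives $\E b^2/s=\E[2ac-a^2+a^3y^2]$, so that
\[
\E[c^2-b^2/s]=\E[e^2-a^3y^2].
\]
The choice $f=e^2/y-a^3y$ gives
\[
\frac1s\,\E[e^2-a^3y^2]
=\E\Big[\frac{2ee'}{y}-\frac{e^2}{y^2}-a^3+3a^2e+ae^2-a^4y^2\Big].
\]
Substitute both results in (\ref{second}) and set $\eta=e'-e/y$. The right-hand side becomes $\E I$, where
\[
I=\eta^2+\frac{2e^2}{y^2}-8ae^2+2e^3+2a^4y^2 .
\]
This expression can be negative. We correct it with the third choice $f=\frac32bce$. Here $yf\ge0$, so $\E[f'+bf]\ge0$ by (\ref{ibp}). Differentiation gives
\[
f'+bf=\tfrac32\left[b(a-2e)\eta+2a^2e-5ae^2+e^3+b^2ec\right].
\]
Using $(a-2e)^2=a^2-4ec$, we complete the square:
\begin{multline}
I-(f'+bf)=\Big(\eta-\frac34b(a-2e)\Big)^2+\frac{2e^2}{y^2}
-e\Big(3a^2+\frac{ec}{2}\Big)\\
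+b^2\Big(\frac{23}{16}a^2+\frac34ec\Big).
\end{multline}
Since $e\ge0$ and $0\le ec\le a^2/4$, the right-hand side is at least
\[
\frac{2e^2}{y^2}-\frac{25}{8}a^2e+\frac{23}{16}a^4y^2
=2\Big(\frac ey-\frac{25}{32}a^2y\Big)^2+\frac{111}{512}a^4y^2 .
\]
Thus (\ref{second}) is at least $\frac{111}{512}\E[a^4y^2]>0$, which is the convexity.

If $\dot\Gamma(s_*)>\Gamma(s_*)/s_*$, then (\ref{gap}) holds. Otherwise $\Gamma/s$ has nonpositive slope at $s_*$. By strict convexity it decreases strictly on $(0,s_*]$ from its limit $\dot\Gamma(0)$, and (\ref{gap}) holds again. \hfill$\square$

\medskip
The passage to an interval of overlaps follows the Ising arguments of Refs.~\cite{ac,zhou,lop2}. It does not need (A).

\medskip\noindent\textbf{Lemma 3.} \emph{For an equilibrium pair, let $s_0\in\mathcal S$ be positive, and suppose that $\E[C''^2-12DC'^2]>0$ on $[0,s_0]$. Then $[0,s_0]\subset\mathcal S$, $m$ is smooth on $[0,s_0)$, and on this interval}
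\begin{equation}
m=\frac{\E C'^2}{2\E C^3},\qquad \dot m=\frac{K}{2\E C^3}>0 .
\label{m}
\end{equation}
\emph{Moreover $m(0)=0$ and $p-\bar q=1/\beta$.}

\medskip\noindent\emph{Proof.} As $mC\le D$, the hypothesis gives $K>0$ on $[0,s_0]$. Recall that $0\in\mathcal S$. Suppose that $(s_1,s_2)\subset[0,s_0]$ is a gap of $\mathcal S$ with both ends in $\mathcal S$. On it $m$ is constant, so $\dddot\Gamma=K>0$. By (\ref{opt}), the strictly convex function $\dot\Gamma$ is at most $\beta^{-2}$ at the ends, and hence is smaller inside. This contradicts $\Gamma(s_2)-\Gamma(s_1)=(s_2-s_1)/\beta^2$.

Therefore $[0,s_0]\subset\mathcal S$, and $\Gamma=s/\beta^2$ there. The equation $\ddot\Gamma=0$ gives the first formula in (\ref{m}) almost everywhere, and then on all of $[0,s_0)$ by right continuity. So $m$ is continuous there. If $m$ has $r$ continuous derivatives, then all moments have $r+1$, and so does $m$. Thus $m$ is smooth, and (\ref{K}) gives the second formula. Finally, $C'(0,0)=0$ gives $m(0)=0$, while $C(0,0)^2=\dot\Gamma(0)=\beta^{-2}$ and (\ref{optp}) give $p-\bar q=1/\beta$. \hfill$\square$

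\medskip
We can now prove the main result.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (A). For every $T<T_c$ and every equilibrium pair there is $q_0>0$ such that, on $[0,q_0)$, the measure $\mu$ has a smooth and strictly positive density $\rho$. Furthermore,}
\begin{equation}
p-\bar q=\frac{kT}{\tilde J},\qquad \rho(0)=\frac{\beta^5}{2}\,\phi''''(0,0)^2 .
\label{sum}
\end{equation}
\emph{The same holds for any equilibrium pair with $\mu\ne\delta_0$, at any temperature. In particular, RSB with a finite number of steps never occurs.}

\medskip\noindent\emph{Proof.} For $T<T_c$ we have $\mu\ne\delta_0$ by (\ref{para}). So let $\mu\ne\delta_0$, and suppose that $0$ is isolated in $\mathcal S$. Let $s_*$ be the next point of $\mathcal S$. Then $m=\mu(\{0\})>0$ on $(0,s_*)$, and $s_*<s_p$ by (\ref{optp}). Lemmas~1 and~2 give (\ref{gap}), which contradicts (\ref{opt}).

Hence $\mathcal S$ contains arbitrarily small positive points. The continuous function $\E[C''^2-12DC'^2]$ equals $C''(0,0)^2$ at $s=0$, and this is positive by Lemma~1. So Lemma~3 applies to a sufficiently small $s_0\in\mathcal S$. Take $q_0=s_0/\beta^2$ and $\rho(q)=\beta^2\dot m(\beta^2q)$. The value of $\rho(0)$ follows from $K(0)=C''(0,0)^2$ and $C(0,0)=1/\beta$. \hfill$\square$

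\medskip
The first relation in (\ref{sum}) says that Parisi's expression $(p-\bar q)/kT$ for the equilibrium susceptibility equals $1/\tilde J$ at every $T<T_c$, whatever the operator.

As an example take spin $S$, with values $-S,-S+1,\dots,S$, and put $n=2S+1$. Then
\begin{gather*}
\Lambda(y)=\ln\frac{\sinh(ny/2)}{n\sinh(y/2)},\\
\Lambda'''(y)=\frac{2}{y^3}\left[\chi(ny/2)-\chi(y/2)\right],\qquad
\chi(z)=\frac{z^3\cosh z}{\sinh^3z}.
\end{gather*}
The inequality $d\chi/dz<0$ is equivalent to $3\sinh u<u(2+\cosh u)$ with $u=2z$. The latter follows by comparing power series. So (B) holds for every $S$ and, in the limit, for the uniform law on an interval. This covers both examples of Ref.~\cite{stc}: spin two, and the quadrupole operator $Q+V/\sqrt3$ with eigenvalues $0,\pm2$.

Condition (B) also holds when $U=0,\pm1$ and the state $0$ has relative weight $d\le4$. In this case $\Lambda''=(4+2d\cosh y)/(d+2\cosh y)^2$. Its derivative with respect to $\cosh y$ has the sign of $d^2-2d\cosh y-8$, which is nonpositive.

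Theorem 1 does not yet exclude a discontinuous transition above $T_c$. To deal with it we compare $B$ with a single-site magnetization. Take any symmetric $U$ and any equilibrium pair with $p-\bar q=1/\beta$. For $0\le s\le s_p$ put
\begin{gather*}
v(s)=\int_s^{s_p}m(r)\,dr,\qquad \bar B(s,y)=\Lambda'_{v(s)}(y),\\
\omega=\frac{\bar B-B}{y},\qquad j=-\frac{\bar B''}{2y}.
\end{gather*}
Then $v(0)=\beta^2(p-\bar q)=\beta$. Consequently $\omega(0,0)=w(\beta)-1/\beta$ and $j(0,0)=g(\beta)/2$. Also $\omega(s_p,\cdot)=0$. From $\partial_v\Lambda_v=\frac12(\Lambda_v''+\Lambda_v'^2)$ we get
\[
\mathcal L\bar B=\tfrac12(1-m)\bar B''-m\bar B'(\bar B-B),
\]
and therefore
\[
\dot\omega+\tfrac12\omega''+\frac1y\,\omega'+mB\omega'+\mathcal V\omega=-(1-m)j,
\qquad \mathcal V=m\Big(\frac By+\bar B'\Big).
\]
Here $0\le\mathcal V\le2D$. Let $Z$ now be the diffusion (\ref{Z}) in $\mathbb R^3$, started at $0$. The Feynman--Kac formula yields the exact relation
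\begin{equation}
w(\beta)-\frac1\beta=\int_0^{s_E}(1-m(s))\,
\E\Big[j(s,|Z_s|)\exp\int_0^s\mathcal V(r,|Z_r|)\,dr\Big]ds .
\label{id}
\end{equation}
The weight satisfies $\int_0^{s_E}(1-m)\,ds=\beta^2\bar q$. The function $j=-\frac12\int_0^1\Lambda''''_{v(s)}(\theta y)\,d\theta$ is bounded, Lipschitz in $s$, and even in $y$ with bounded second derivative. Also $\E|Z_s|^2=O(s)$ for $s\le1$. Hence, for $s\le\min(1,s_E)$,
\begin{equation}
\E\Big[j(s,|Z_s|)\exp\int_0^s\mathcal V\,dr\Big]=\frac{g(\beta)}{2}+O(s),
\label{small}
\end{equation}
with a constant depending only on $D$.

\medskip\noindent\textbf{Theorem 2.} \emph{Assume (B). An equilibrium pair has $\mu=\delta_0$ if and only if $T\ge T_c$. As $T\uparrow T_c$, $q_{EA}\to0$ uniformly over equilibrium pairs.}

\medskip\noindent\emph{Proof.} Let $\mu\ne\delta_0$. By Theorem~1, Eq.~(\ref{id}) applies. Condition (B) passes to $\Lambda_v$ for all $v\ge0$ \cite{emn}. To check this, apply the Feynman--Kac formula to $\mathcal LC'=-3CC'$ with $m\equiv1$, stopping at $y=0$, where $C'=0$. Thus $j\ge0$.

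Since $g(\beta)>0$, the expectation in (\ref{small}) is at least $g(\beta)/4$ for $s\le\varepsilon$, where $\varepsilon>0$ can be chosen continuous in $\beta$. The weight $1-m$ is nonincreasing and vanishes beyond $\beta^2D$. It follows that
\begin{equation}
w(\beta)-\frac1\beta\ \ge\ \frac{g(\beta)}{4}\,\min\Big\{\beta^2,\frac{\varepsilon}{D}\Big\}\,\bar q\ >\ 0 .
\label{bound}
\end{equation}
The left-hand side increases with $\beta$ and vanishes at $\beta_c$, so $\beta>\beta_c$. Together with (\ref{para}), this proves the first assertion.

Now take any sequence of equilibrium pairs with $\beta\downarrow\beta_c$. By (\ref{bound}), $\bar q\to0$. So $\mu\to\delta_0$, and $p\to1/\beta_c$ by (\ref{sum}). Then $\Gamma$ and $\dot\Gamma$ converge uniformly to the functions $\Gamma_c$ and $\dot\Gamma_c$ of the limiting pair, for which $\dot\Gamma_c(0)=w(\beta_c)^2=\beta_c^{-2}$. Suppose that $s_E\to s_*>0$ along a subsequence. Then $s_*\le\lim s_p$, and (\ref{opt}) gives $\Gamma_c(s_*)/s_*=\beta_c^{-2}\ge\dot\Gamma_c(s_*)$. This contradicts Lemmas~1 and~2 with $m\equiv1$. \hfill$\square$

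\medskip
It remains to describe the solution near $T_c$. Put
\[
\tau=1-T/T_c,\qquad u_2=\langle U^2\rangle_{\beta_c}=1/\beta_c,\qquad
u_4=\langle U^4\rangle_{\beta_c},\qquad g_c=3u_2^2-u_4 .
\]
The following statement needs only reflection symmetry and a continuous onset. Under (B), Lemma~1 and Theorem~2 show that it applies to all equilibrium pairs with small $\tau>0$.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $g_c\ne0$. Consider equilibrium pairs with $\tau\to0$ and $0<q_{EA}\to0$. Eventually the support of $\mu$ is exactly $[0,q_{EA}]$, and $\mu$ consists of a smooth density $\rho$ on $[0,q_{EA})$ and one atom at $q_{EA}$. Uniformly on this interval,}
\begin{gather}
\rho(q)=\frac{(3u_2^2-u_4)^2}{2u_2^5}+O(|\tau|),\label{rho}\\
q_{EA}=\tau u_2\,\frac{u_4+u_2^2}{3u_2^2-u_4}+O(\tau^2).\label{qea}
\end{gather}

\noindent\emph{Proof.} Let $\epsilon=|\tau|+q_{EA}$. Since $\dot\Gamma$ is Lipschitz,
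\[
\beta^{-2}=\Gamma(s_E)/s_E=(p-\bar q)^2+O(\epsilon),
\]
so $p=u_2+O(\epsilon)$. Thus $\phi(s_E,\cdot)=\Lambda_v$ with $v=s_p-s_E=\beta_c+O(\epsilon)$. The $y$-derivatives of $\phi$ and all moments are uniformly Lipschitz in $s$. Therefore, on $[0,s_E]$,
\[
\E C''^2=g_c^2+O(\epsilon),\qquad \E C'^2=O(\epsilon),\qquad \E C^3=u_2^3+O(\epsilon).
\]
For small $\epsilon$, Lemma~3 applies with $s_0=s_E$. By (\ref{m}), $m=O(\epsilon)$ on $[0,s_E)$, so an atom of mass $1-O(\epsilon)$ remains at $q_{EA}$. Also $K=g_c^2+O(\epsilon)$ on $[0,s_E)$, whence $\rho=\beta^2\dot m=g_c^2/2u_2^5+O(\epsilon)$.

Lemma~3 also gives $p-\bar q=1/\beta$, so (\ref{id}) holds. Its left-hand side vanishes at $\beta_c$ and has derivative $\frac12(u_4-u_2^2)+u_2^2$ there. On the right we use (\ref{small}) and $\bar q=q_{EA}(1+O(\epsilon))$. This gives
\[
\tfrac12\beta_c\tau\,(u_4+u_2^2)+O(\tau^2)=\tfrac12\beta_c^2\,q_{EA}\left[g_c+O(\epsilon)\right].
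\]
As $g_c\ne0$ and $\epsilon\to0$, we obtain $q_{EA}=O(|\tau|)$. Hence $\epsilon=O(|\tau|)$, and (\ref{rho}) and (\ref{qea}) follow. \hfill$\square$

\medskip
In terms of the order parameter function, (\ref{rho}) says that $q(x)$ rises with slope $2u_2^5/(3u_2^2-u_4)^2+O(|\tau|)$ until it reaches the plateau $q_{EA}$. This proves the slope found in Ref.~\cite{stc}. The plateau given there is $\tau u_2$, which agrees with (\ref{qea}) only when $u_4=u_2^2$, that is, for two-valued $U$. The difference comes from freezing $p$. By (\ref{qea}) and $p-\bar q=1/\beta$,
\[
p=u_2+2\tau u_2\,\frac{u_4-u_2^2}{3u_2^2-u_4}+O(\tau^2),
\]
so $p$ changes at the same order as $q_{EA}$. For the SK model we recover the slope $1/2$ and the plateau $\tau$. For spin one $u_4=u_2$, and the plateau is $\tau u_2(1+u_2)/(3u_2-1)$. The denominator vanishes at $u_2=1/3$, which is the tricritical value known from replica studies of the spin-one glass in a crystal field \cite{gs,ms}.

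We should stress what has not been proved. Away from $T_c$, Theorem~1 does not exclude gaps in the support above $q_0$; for Ising spins these are excluded by Ref.~\cite{lop1}. Uniqueness of $p$ below $T_c$ is neither proved nor used. For operators that violate (A), only the conditional Theorem~3 is available.

In summary, under condition (A) the equilibrium solution of the generalized SK model has a continuum of overlaps at every temperature below $T_c$ and obeys the sum rule (\ref{sum}). Under (B), and so for every spin $S$, the glass phase appears continuously and exactly at the temperature given by (\ref{bc}). Just below that temperature its order parameter is given by (\ref{rho}) and (\ref{qea}).

\end{document}
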